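\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bz}{\mathbf z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\dist}{dist}

\title[Locating points by distance measurements]{Locating points on Riemannian manifolds by distance measurements: sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many distance measurements are needed to locate a point on a Riemannian manifold. On every complete $n$-dimensional manifold, the distances to almost any $2n+1$ points determine each point, and on a closed manifold they define a bi-Lipschitz embedding. In contrast with Whitney's embedding theorem, the last coordinate cannot be saved: every closed manifold of dimension $n\ge3$, and some closed surface, carries a smooth metric in which any $2n$ points lie on a common bisector. Consequently, the largest metric dimension of a Riemannian $n$-manifold, $n\ge2$, is exactly $2n+1$. If the distances are known only up to a common additive constant, as in satellite positioning, the sharp number is $2n+2$.
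\end{abstract}

\maketitle

\section{Introduction}

\subsection{Distance measurements}

Let $M$ be a Riemannian manifold of dimension $n\ge 2$, with distance $d$. All Riemannian manifolds in this paper are smooth, connected, complete and without boundary. Suppose that an observer at an unknown point $x\in M$ measures the distances to finitely many known points, called \emph{landmarks}. For landmarks $\bz=(z_1,\dots,z_k)\in M^k$, the result is the value of the \emph{distance map}
\[
F_\bz\colon M\to\R^k,\qquad F_\bz(x)=\big(d(x,z_1),\dots,d(x,z_k)\big).
\]
One would like to know how large $k$ has to be for these numbers to determine $x$.

\begin{defn}
The tuple $\bz$ is \emph{resolving} if $F_\bz$ is injective. The \emph{metric dimension} $\beta(M)$ is the least length of a resolving tuple.
\end{defn}

Equivalently, $\bz$ is resolving if no \emph{bisector} $\{z: d(x,z)=d(y,z)\}$, $x\ne y$, contains all the landmarks. The notion was introduced for metric spaces by Blumenthal \cite{Blu53} and has a large literature in the case of graphs, see \cite{TFL21}. For manifolds, its value has been computed in situations where the bisectors are explicit. Bau and Beardon \cite{BB13} showed that Euclidean, spherical and hyperbolic $n$-spaces have metric dimension $n+1$; see also \cite{HM14,HM15,BR16} for further work in constant curvature. The recent preprint \cite{Proj26} shows that the round projective space $\R P^n$ has metric dimension $2n$.

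For general manifolds, the known upper bounds come from finite versions of the Kuratowski embedding $x\mapsto d(x,\cdot)$, used by Gromov \cite{Gro83} in systolic geometry. The following result was stated by Guth \cite{Gut06} and proved by Katz and Katz \cite{KK09}.

\begin{thm}[{\bf Finite Kuratowski embedding theorem}]\label{thm:KK}
For every closed Riemannian manifold $M$ and $\eps>0$ there is a finite tuple $\bz$ such that $\|F_\bz(x)-F_\bz(y)\|_\infty\ge(1-\eps)d(x,y)$ for all $x,y\in M$.
\end{thm}

The landmarks in Theorem~\ref{thm:KK} form a fine net, and the estimate of their number by R\"oer \cite{Roe13} depends on the volume and curvature of $M$. These results leave two questions open. Is $\beta(M)$ bounded in terms of $n$ alone? If so, is the optimal bound $2n$, as suggested by the example of $\R P^n$ and by Whitney's theorem \cite{Whi44} that every $n$-manifold embeds in $\R^{2n}$?

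\subsection{Measurements with an unknown offset}

In satellite positioning the receiver's clock is not synchronized with the satellites, so all distances are shifted by one unknown constant.

\begin{defn}
The tuple $\bz$ is \emph{positioning} if there are no $x\neq y$ in $M$ and $t\in\R$ such that $d(x,z_i)=d(y,z_i)+t$ for all $i$. The least length of such a tuple is denoted by $\tilde\beta(M)$.
\end{defn}

Using algebraic geometry, Boutin and Kemper \cite{BK23} proved that almost every $(2n+2)$-tuple in $\R^n$ is positioning. The two questions above can be asked for $\tilde\beta$ as well.

\subsection{New results}

We answer these questions for both kinds of measurements. The first result gives bounds that do not depend on the geometry. `Almost every' refers to the Riemannian volume on $M^k$.

\begin{thm}[{\bf Embedding by distance functions}]\label{thm:upper}
Let $M$ be a Riemannian manifold of dimension $n\ge2$. Then the following hold for almost every $\bz\in M^k$.
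\begin{enumerate}[$($a$)$]
\item If $k\ge 2n$, then $F_\bz$ is locally bi-Lipschitz.
\item If $k\ge 2n+1$, then $\bz$ is resolving. If, additionally, $M$ is closed, then $F_\bz$ is a bi-Lipschitz embedding.
\item If $k\ge 2n+2$, then $\bz$ is positioning.
\end{enumerate}
\end{thm}

The main result of the paper is that these bounds on $\beta$ and $\tilde\beta$ cannot be improved, however carefully the landmarks are placed.

\begin{thm}[{\bf Sharpness}]\label{thm:sharp}
Every closed connected smooth manifold of dimension $n\ge3$ has a smooth Riemannian metric with $\beta=2n+1$, and one with $\tilde\beta=2n+2$. There exist closed Riemannian surfaces with $\beta=5$, and ones with $\tilde\beta=6$.
\end{thm}

\begin{cor}
For every $n\ge2$, the maximum of $\beta(M)$ over Riemannian $n$-manifolds is $2n+1$, and the maximum of $\tilde\beta(M)$ is $2n+2$.
\end{cor}

\begin{rem}
The obstruction in Theorem~\ref{thm:sharp} is not topological. For instance, the sphere $S^n$, $n\ge3$, has one metric with $\beta=n+1$ and another with $\beta=2n+1$.
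\end{rem}

\begin{rem}
The \emph{$j$-metric dimension} \cite{BR16} is the least size of a set that has at least $j$ points outside every bisector. By Theorem~\ref{thm:upper}(b), any $2n+1$ entries of almost every $(2n+j)$-tuple are resolving, so the $j$-metric dimension is at most $2n+j$. It is always at least $\beta+j-1$, since deleting $j-1$ points from such a set leaves a resolving one. Hence its maximum is $2n+j$.
\end{rem}

About half as many landmarks are enough to locate almost every point.

\begin{thm}\label{thm:ae}
Let $\mu$ be a finite Borel measure on $M$ and let $E\subset M$ be $\sigma$-compact, with Hausdorff dimension $\dim_H E<k$. Then for almost every $\bz\in M^k$ and $\mu$-almost every $x$, there is no $y\in E\setminus\{x\}$ with $F_\bz(y)=F_\bz(x)$. In particular, almost any $n+1$ landmarks determine almost every point of $M$.
\end{thm}

\subsection{Note on the proofs}

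Theorems~\ref{thm:upper} and~\ref{thm:ae} follow the general position scheme of Whitney and of Sauer, Yorke and Casdagli \cite{SYC91}, and its almost sure version due to Bara\'nski, Gutman and \'Spiewak \cite{BGS20}. Here the only parameters are the landmarks, and distance functions are not smooth. We handle their singularities by the covering argument known for convex functions \cite{Zaj79,AAC92}.

Most of the work goes into Theorem~\ref{thm:sharp}. We construct a \emph{probe}, which contains pairs of large chambers connected to the outside by narrow windows. Moving one point in each chamber of a pair gives $2n$ free parameters, and we use them to tie two routes to each landmark, one from each chamber. Inequalities of Monge type (see \cite{BKR96}) then show that the tied routes are the shortest ones. This is related to the tropical Cramer rule \cite{RST05}. The metric is obtained by inserting many small copies of the probe into $M$.

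The difficulty is that the landmarks are chosen after the metric. They may form clusters at arbitrarily small scales, even inside the probes. For this reason the probe is designed to depend only on the \emph{directions} of the differences of the gradients of distance functions, and not on their sizes.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects facts on geodesics and introduces thin relations. Theorems~\ref{thm:upper} and~\ref{thm:ae} are proved in Section~\ref{sec:upper}. Section~\ref{sec:tools} contains the construction and the properties of the probe, which are used in Section~\ref{sec:sharp} to prove Theorem~\ref{thm:sharp}. In Section~\ref{sec:disc} we discuss the assumptions.

\section{Preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm, $B(x,r)$ for closed balls, and $B$ for the closed unit ball of $\R^n$. The \emph{direction} of a non-zero vector $v$ is $[v]=v/|v|$.

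\subsection{Segments}\label{subsec:seg}

A \emph{segment} is a minimizing geodesic of unit speed. We use the following standard facts, see \cite{Sak96}.

Limits of segments are segments. Hence, if the segment from $x$ to $z\ne x$ is unique, the initial directions of segments between nearby points are close to its initial direction. An interior point of a segment starting at $x$ is outside the cut locus $\Cut(x)$, and so is joined to $x$ by only one segment. By the first variation formula, the one-sided derivative of $d(\cdot,z)$ at $x\neq z$ along $v$ is the minimum of $-\la v,\sigma\ra$ over the initial directions $\sigma$ of segments from $x$ to $z$.

Each set $\Cut(x)$ has volume zero, and the relation $z\in\Cut(x)\cup\{x\}$ is closed and symmetric. Off this relation, the initial direction $S(x,z)$ of the segment from $x$ to $z$ is smooth, and the kernel of $D_zS$ is the tangent line of the segment.

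Given a segment from $x$ to $z\ne x$, take its interior points $x_1,z_1$ at a small fixed distance from $x,z$, respectively. The function $(x',z')\mapsto d(x',x_1)+d(x_1,z_1)+d(z_1,z')$ is smooth near $(x,z)$ and touches $d$ from above there, with locally uniform $C^2$ bounds. Thus $d$ is locally semiconcave off the diagonal, and each segment gives a supergradient of $d$ whose $z$-component is its final velocity.

\subsection{Thin relations}

\begin{defn}
Let $P$ be a smooth manifold. A set $\mathcal R\subset P\times M$ is \emph{thin} if it is covered by countably many sets of the form $\{(p,\varphi(p,\zeta)):(p,\zeta)\in D\}$, where $D\subset P\times\R^{n-1}$ and $\varphi\colon D\to M$ is locally Lipschitz.
\end{defn}

Countable unions of thin sets are thin, and so are their pull-backs under smooth maps $P'\to P$.

\begin{lem}\label{lem:thin}
Let $\mathcal R\subset P\times M$ be thin and let $E\subset P$ satisfy $\dim_HE<k$. Then for almost every $\bz\in M^k$ there is no $p\in E$ such that $(p,z_i)\in\mathcal R$ for all $i$.
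\end{lem}

\begin{proof}
The exceptional tuples are covered by countably many locally Lipschitz images of subsets of $E\times\R^{k(n-1)}$. Their Hausdorff dimension is at most $\dim_HE+k(n-1)<kn$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:upper} and~\ref{thm:ae}}\label{sec:upper}

Let $SM$ be the unit tangent bundle of $M$.

\begin{lem}\label{lem:three}
The following relations are thin, where $z$ is the variable in $M$:
\begin{align*}
\mathcal R_1&=\{(x,z): x=z\text{ or there are two segments from $x$ to }z\},\\
\mathcal R_2&=\{((x,y,t),z): x\ne y,\ d(x,z)=d(y,z)+t\},\\
\mathcal R_3&=\{((x,v),z): (x,v)\in SM,\ z\in\exp_x(v^\perp)\}.
\end{align*}
\end{lem}

\begin{proof}
For $\mathcal R_3$ it suffices to choose local smooth frames of $v^\perp$.

The diagonal is thin. Near a point off the diagonal, work in a product chart and subtract a quadratic function from $d$ to get a concave Lipschitz function $f$. At a point of $\mathcal R_1$, two supergradients of $f$ differ in one of the $z$-coordinates, say the $l$th. Then, for some rationals $a<b$, one supergradient has this coordinate below $a$ and another has it above $b$. Let $p,q$ be two points with this property for the same $l,a,b$, with $p_l\ge q_l$. Take supergradients $\lambda$ at $p$ and $\lambda'$ at $q$ with $\lambda_l>b$ and $\lambda'_l<a$. Concavity gives $\la\lambda-\lambda',p-q\ra\le0$, so
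\[
(b-a)(p_l-q_l)\le C|\hat p-\hat q|,
\]
where the hat deletes the $l$th $z$-coordinate. Thus such points lie on a Lipschitz graph over the remaining coordinates, and $\mathcal R_1$ is thin.

It remains to cover the points of $\mathcal R_2$ with $(x,z),(y,z)\notin\mathcal R_1$. Let $\sigma,\sigma'$ be the initial directions of the segments from $z$ to $x$ and to $y$. If $\sigma=\sigma'$, one segment contains the other, say $y$ lies between $x$ and $z$. Then $y\notin\Cut(x)$ and $z=\exp_x(\tau\exp_x^{-1}y)$ for some $\tau\in\R$. Such points form a thin set, since $n-1\ge1$. If $\sigma\ne\sigma'$, choose a chart around $z$ with $\la\sigma'-\sigma,\partial_n\ra>0$. By Subsection~\ref{subsec:seg}, near $(x,y,t,z)$ the Lipschitz function $d(x',z')-d(y',z')-t'$ increases in the last coordinate of $z'$ at a rate bounded away from zero. Its zero set is therefore a Lipschitz graph over the other variables. Countably many such neighbourhoods suffice.
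\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thm:upper}]
Lemma~\ref{lem:thin} applied to $\mathcal R_2$ gives (c), as the triples $(x,y,t)$ form a manifold of dimension $2n+1$. Restricting to $t=0$ gives the first assertion of (b).

To prove (a), suppose that the Lipschitz map $F_\bz$ is not bi-Lipschitz in any neighbourhood of a point $x$. Then there are $x_m\ne y_m$ tending to $x$ with $|F_\bz(x_m)-F_\bz(y_m)|=o(d(x_m,y_m))$. We can assume that the directions of the segments from $x_m$ to $y_m$ converge to some $v$. If $(x,z_i)\notin\mathcal R_1$ and $\sigma_i$ is the initial direction of the segment from $x$ to $z_i$, then the first variation formula gives
\[
\frac{d(y_m,z_i)-d(x_m,z_i)}{d(x_m,y_m)}\to-\la v,\sigma_i\ra,
\]
so $\sigma_i\perp v$. Hence for every $i$ we have $(x,z_i)\in\mathcal R_1$ or $((x,v),z_i)\in\mathcal R_3$. Since $\dim SM=2n-1<k$, Lemma~\ref{lem:thin} excludes this for almost every $\bz$.

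Finally, an injective locally bi-Lipschitz map on a compact space is bi-Lipschitz, which completes the proof of (b).
\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thm:ae}]
The set of pairs $(x,\bz)$ such that $F_\bz(y)=F_\bz(x)$ for some $y\in E\setminus\{x\}$ is $\sigma$-compact. For each fixed $x$ its section is null, by Lemma~\ref{lem:thin} applied to $\mathcal R_2$ with $x$ fixed and $t=0$. The result follows from Fubini's theorem.
\end{proof}

\section{Technical tools}\label{sec:tools}

In this section and the next we fix $k\in\{2n,2n+1\}$. A $k$-tuple $\bz$ is called \emph{ambiguous} if there are $x\ne y$ and $t\in\R$, with $t=0$ in the case $k=2n$, such that
\[
d(x,z_i)=d(y,z_i)+t\qquad\text{for } i=1,\dots,k.
\]
By Theorem~\ref{thm:upper}, to prove Theorem~\ref{thm:sharp} it is enough to find metrics in which every $k$-tuple of distinct points is ambiguous.

\subsection{Rods}

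A \emph{pattern} is a system of unit vectors $\sigma_i$ and $e_{ij}=-e_{ji}$ in $\R^n$, where $i\ne j$ range over $1,\dots,k$. Put $K=nk^2$. Choose unit vectors $\xi_1,\dots,\xi_K$, any $n$ of which are linearly independent. Choose also distinct points $o_1,\dots,o_K\in B(0,1/2)$ such that lines through different pairs of them have different directions.

\begin{lem}\label{lem:rod}
There is $c\in(0,1/8)$ such that for every pattern one can find $\kappa\le K$ with the following properties.
\begin{enumerate}[$($a$)$]
\item $|\la e_{ij},\xi_\kappa\ra|\ge c$ for all $i\ne j$.
\item If $\sigma$ is a unit vector with $|\sigma-\sigma_i|\le2c$ for some $i$, and $t\ge0$, then $\dist(t\sigma,\R\xi_\kappa)\ge ct$ and $|o_\kappa+t\sigma-o_{\kappa'}|\ge3c$ for all $\kappa'\ne\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $e_{ij}$ is orthogonal to at most $n-1$ of the vectors $\xi_\kappa$. Each $\sigma_i$ is parallel to at most one of them, and to at most one line $o_\kappa o_{\kappa'}$. Since $K>(n-1)\binom k2+3k$, some $\kappa$ is involved in none of these coincidences. For this $\kappa$, (a) and (b) hold with a small $c>0$ on a neighbourhood of the given pattern. The space of patterns is compact, so one value of $c$ serves all of them.
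\end{proof}

Decreasing $c$, we can assume $|o_\kappa-o_{\kappa'}|\ge3c$ for all $\kappa\ne\kappa'$. Set
\[
A=\frac{50}{c^2},\qquad \eta=\frac1A,\qquad r=\frac{c^4}{400k},\qquad m_{\kappa,\alpha}=o_\kappa+(\alpha-1)\frac ck\,\xi_\kappa\quad(\alpha=1,\dots,k+1).
\]
The \emph{axis} $I_\kappa$ is the interval of length $c$ from $m_{\kappa,1}$ to $m_{\kappa,k+1}$, and the \emph{rod} $Z_\kappa$ is its closed $r$-neighbourhood. The rods are disjoint, and their union $Z$ lies in $B(0,3/4)$.

\subsection{Construction of the probe}

A \emph{host} is a Riemannian $n$-manifold $Y^0$ containing an isometric copy of $B$, such that every segment with both ends in $B$ is the straight one. The probe $G$ constructed below agrees with $\R^n$ outside $Z$ and has a projection $\pi$ to $\R^n$. To \emph{insert} it into a host means to replace $B$ by $\pi^{-1}(B)$.

\begin{prop}\label{prop:probe}
There are a Riemannian $n$-manifold $G$, a proper smooth map $\pi\colon G\to\R^n$ and, for each $\kappa$, compact sets $W_{\kappa,1},\dots,W_{\kappa,k+1}$ \textup(windows\textup) and two disjoint compact connected domains in $\pi^{-1}(Z_\kappa)$ \textup(the odd and the even chamber\textup), with the following properties. Each window $W_{\kappa,\alpha}$ lies in the chamber of the parity of $\alpha$, and:
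\begin{enumerate}[$($i$)$]
\item The map $\pi$ is $1$-Lipschitz and restricts to a Riemannian isometry from $\pi^{-1}(\R^n\setminus Z)$ onto $\R^n\setminus Z$, by which we identify these sets. If $n\ge3$, then $\pi$ is a diffeomorphism.
\item We have $\pi(W_{\kappa,\alpha})\subset B(m_{\kappa,\alpha},r)$. Let $|w-m_{\kappa,\alpha}|=Ar$ and let $w$ be at distance greater than $r$ from the line containing $I_\kappa$. Then every point of $W_{\kappa,\alpha}$ is joined to $w$ in $\pi^{-1}(B)$ by a path of length at most $(A+10)r$.
\item After the insertion of $G$ into any host, a segment from a point of a chamber to a point outside $\pi^{-1}(Z)$ stays in that chamber until it meets one of its windows.
\item For each $\kappa$ there are continuous maps $x(s)$, $y(s)$, $t(s)$ from $Q=[-10,10]^k$ to the odd chamber, the even chamber and $\R$, respectively, with $t\equiv0$ if $k=2n$, such that
\[
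|\ell_{\alpha+1}(s,p')-\ell_\alpha(s,p)-s_\alpha|\le 8\qquad\text{for } p\in W_{\kappa,\alpha},\ p'\in W_{\kappa,\alpha+1},\ 1\le\alpha\le k.
\]
Here $\ell_\alpha(s,p)=d_C(x(s),p)$ for odd $\alpha$ and $\ell_\alpha(s,p)=d_C(y(s),p)+t(s)$ for even $\alpha$, where $d_C$ is the intrinsic distance in the chamber.
\end{enumerate}
\end{prop}

\begin{proof}
We do the same in each rod and drop the index $\kappa$.

\emph{Step 1: a linear model.} Let the vectors $b_\alpha$, $\alpha$ odd, be the $n+1$ vertices of a regular simplex inscribed in the unit sphere. Let the vectors $b_\alpha$, $\alpha$ even, be $k-n$ distinct vertices of the same simplex. For $x,y\in\R^n$ and $t\in\R$, with $t=0$ if $k=2n$, put
\[
c_\alpha=-\la x,b_\alpha\ra\quad(\alpha\text{ odd}),\qquad c_\alpha=t-\la y,b_\alpha\ra\quad(\alpha\text{ even}).
\]
The linear map $(x,y,t)\mapsto(c_{\alpha+1}-c_\alpha)_{\alpha=1}^k$ between $k$-dimensional spaces is injective. Indeed, if all $c_\alpha$ are equal, summing over odd $\alpha$ shows that they vanish, so $x=0$. If $k=2n+1$, summing over even $\alpha$ gives $t=0$. In both cases it follows that $y=0$.

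Let $s\mapsto(x(s),y(s),t(s))$ be the inverse map. Fix $L$ so large that, for $s\in Q$, the vectors $x=x(s)$ and $x=y(s)$ satisfy $|x|\le L/2$ and
\begin{equation}\label{eq:lin}
\big|\,|x-Lb|-L+\la x,b\ra\big|\le1\qquad\text{for all unit vectors } b.
\end{equation}

\emph{Step 2: the domain.} Let $U$ be the open $(r/2)$-neighbourhood of the axis $I$ if $n\ge3$, and of the finite set $\{m_1,\dots,m_{k+1}\}$ if $n=2$. Choose in $U$ two disjoint closed balls of the same radius $\varrho$, an odd and an even one. On the ball of the parity of $\alpha$, let $q_\alpha$ be the boundary point in the direction $b_\alpha$ from the centre. Fix a unit vector $\nu_0\perp\xi$, and join $q_\alpha$ to $m_\alpha+\frac r2\nu_0\in\partial U$ by a smooth arc of length less than $1$ in the interior of the rod. The arc should leave the ball perpendicularly and reach $\partial U$ perpendicularly from the inside. If $n\ge3$, we take the arcs embedded and disjoint, with interiors in $U$ and outside both balls.

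Remove the set $U$ of every rod from $\R^n$, then add the balls and the tubes of small radius $\eps$ around the arcs. Round off the corners to obtain a connected manifold $X$ with smooth compact boundary. If $n\ge3$, then $X$ is a domain in $G=\R^n$, and $\pi$ is the identity. If $n=2$, the tubes are bands attached only at their ends, passing over whatever they cross. Then $X$ is an abstract surface with an immersion $\pi$ into $\R^2$. We form $G$ by gluing a disc to each boundary circle, and extend $\pi$ so that each disc is mapped into the interior of its rod, which is convex.

The window $W_\alpha$ is a cross-section of the $\alpha$th tube next to its outer end. The windows cut off from $X$ two chambers in each rod, each consisting of a ball with its tubes.

\emph{Step 3: the metric.} Take a smooth function $1\le\lambda\le L/\varrho$ on $X$, equal to $L/\varrho$ on the balls and to $1$ outside their $\eps$-neighbourhoods in $X$. Let $g_E$ be the Euclidean metric. Extend $\lambda^2\pi^*g_E$ from $X$ to a metric $h_0\ge\pi^*g_E$ on $G$. Each ball is now isometric to $B(0,L)$, with $q_\alpha$ corresponding to $Lb_\alpha$. We regard $x(s)$ and $y(s)$ as points of the odd and the even ball.

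Next we keep segments inside $X$. In normal coordinates on a thin collar $\partial X\times[-\delta,\delta]$, in which $X=\{\tau\le0\}$, write $h_0=d\tau^2+\gamma_\tau$. Replace it by
\[
h=\psi(\tau)^2d\tau^2+\chi(\tau)\gamma_\tau,
\]
where $\psi,\chi\ge1$ are smooth and equal to $1$ near $\pm\delta$. We choose $\chi\le2$ for $\tau\le0$, with $\chi'/\chi$ so large on $[0,\delta/2]$ that $\chi(\tau)\gamma_\tau$ is non-decreasing there. We then choose $\psi=1$ for $\tau\le0$, with $\int_0^{\delta/2}\psi$ larger than the intrinsic diameter of $X\cap\pi^{-1}(B)$. Outside the collar put $h=h_0$. The number $\delta$ is taken so small that the collar projects into the interior of $Z$ and misses the arcs and the straight paths from $x(s)$, $y(s)$ to the points $q_\alpha$ of their balls.

\emph{Step 4: verification.} Property (i) is clear. For (iii), consider an excursion of a path from $\partial X$ into $G\setminus X$ and back. If it stays in $\{0\le\tau\le\delta/2\}$, its projection to $\partial X$ is strictly shorter. Otherwise it is longer than some path in $X\cap\pi^{-1}(B)$ with the same ends. Hence segments make no such excursions, and in $X$ the only exits from a chamber are its windows.

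For (ii), let $\nu$ be the direction of the component of $w-m_\alpha$ orthogonal to $\xi$. Move inside the window to the arc, and then radially to the sphere $\partial B(m_\alpha,r)$. Follow this sphere to $m_\alpha+r\nu$, staying in the hyperplane orthogonal to $\xi$ if $n\ge3$. Then go straight to $w$. For small $\eps$ the first three parts have total length at most $9r$, and the last has length at most $(A+1)r$.

For (iv), let $x$ be $x(s)$ or $y(s)$, according to the parity of $\alpha$, and let $p\in W_\alpha$. Going straight to $q_\alpha$ and along the arc gives $d_C(x,p)\le|x-Lb_\alpha|+3$ for small $\eps$. Within the chamber the other tubes are dead ends, and each tube is attached to the ball along a set of diameter $O(\eps L/\varrho)$. Hence $d_C(x,p)\ge|x-Lb_\alpha|-1$ for small $\eps$. By \eqref{eq:lin} we get $|\ell_\alpha(s,p)-L-c_\alpha|\le4$, which proves (iv).
\end{proof}

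\subsection{Double points}

The next proposition is the core of the construction. It assumes no lower bound on the angles between the segments leading to different landmarks.

\begin{prop}\label{prop:double}
Let $Y^0$ be a host and $z_1,\dots,z_k\in Y^0\setminus B$. Suppose there is a pattern with the following property. For every $w\in B$ and every choice of segments from $w$ to $z_1,\dots,z_k$, their initial directions $\sigma_i(w)$ are distinct and satisfy
\begin{equation}\label{eq:pattern}
|\sigma_i(w)-\sigma_i|\le\eta,\qquad\big|[\sigma_i(w)-\sigma_j(w)]-e_{ij}\big|\le\eta.
\end{equation}
Then $(z_1,\dots,z_k)$ is ambiguous in the manifold $Y$ obtained by inserting $G$ into $Y^0$.
\end{prop}

\begin{proof}
Choose $\kappa$ by Lemma~\ref{lem:rod} and drop it from the notation. For a fixed $w$, the sign of $\la\sigma_i(w)-\sigma_j(w),\xi\ra$ is that of $\la e_{ij},\xi\ra$. Numbering the landmarks by increasing $\la\sigma_i(w),\xi\ra$, we obtain
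\begin{equation}\label{eq:order}
\la e_{ij},\xi\ra\le-c\qquad\text{for } i<j.
\end{equation}
Let $u_i$ and $v_i$ be the distances to $z_i$ in $Y$ and $Y^0$, respectively. Extended by the identity, $\pi\colon Y\to Y^0$ is $1$-Lipschitz, so $u_i\ge v_i\circ\pi$. Since $\nabla v_i(w)=-\sigma_i(w)$ almost everywhere in $B$,
\begin{equation}\label{eq:affine}
|v_i(w')-v_i(w)+\la w'-w,\sigma_i\ra|\le\eta|w'-w|\qquad\text{for } w,w'\in B.
\end{equation}

\emph{Step 1: distances from the windows.} Consider the truncated cones
\[
\Gamma_{\alpha,i}=\{m_\alpha+t\sigma: t\ge Ar,\ |\sigma|=1,\ |\sigma-\sigma_i|\le2c\}.
\]
By Lemma~\ref{lem:rod}(b), their points are at distance at least $cAr>r$ from the line containing $I$, and at least $c>r$ from the other axes. So they miss $Z$. A segment in $Y^0$ from $w\in\Gamma_{\alpha,i}\cap B$ to $z_i$ runs straight inside $\Gamma_{\alpha,i}$ until it leaves $B$, and it does not return to $B$. It is therefore also a path in $Y$, whence
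\begin{equation}\label{eq:visible}
u_i=v_i\qquad\text{on }\Gamma_{\alpha,i}\cap B.
\end{equation}
Apply Proposition~\ref{prop:probe}(ii) with $w=m_\alpha+Ar\sigma_i$. By \eqref{eq:affine} we have $v_i(w)\le v_i(m_\alpha)-(A-1)r$, so
\begin{equation}\label{eq:abs}
v_i(m_\alpha)-r\le u_i(p)\le v_i(m_\alpha)+11r\qquad\text{for } p\in W_\alpha.
\end{equation}

\emph{Step 2: the windows are ordered.} We claim that
\begin{equation}\label{eq:monge}
\min_{W_\alpha}(u_j-u_i)\ge\max_{W_{\alpha+1}}(u_j-u_i)\qquad\text{for } i<j,\ 1\le\alpha\le k.
\end{equation}
Put $f=v_j-v_i$. Almost everywhere in $B$ we have $\nabla f=\sigma_i(w)-\sigma_j(w)$, and the direction of this vector is within $\eta$ of $e_{ij}$.

Suppose first that $|\sigma_i-\sigma_j|>c$. Then \eqref{eq:pattern} and \eqref{eq:order} give $\la\nabla f,\xi\ra\le-(c-\eta)(c-2\eta)\le-c^2/2$. Hence $f(m_\alpha)-f(m_{\alpha+1})\ge c^3/(2k)>24r$. By \eqref{eq:abs}, the function $u_j-u_i$ is within $12r$ of $f(m_\alpha)$ on $W_\alpha$, and \eqref{eq:monge} follows.

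Now suppose that $|\sigma_i-\sigma_j|\le c$. Take $p\in W_\alpha$ and a segment in $Y$ from $p$ to $z_j$. Let $q$ be its first point with $|\pi q-m_\alpha|=Ar$, and write $\pi q=m_\alpha+Ar\sigma$. Since $d(p,q)\ge(A-1)r$, \eqref{eq:abs} gives
\[
v_j(\pi q)\le u_j(q)=u_j(p)-d(p,q)\le v_j(m_\alpha)-(A-12)r.
\]
By \eqref{eq:affine} it follows that $\la\sigma,\sigma_j\ra\ge1-13/A$, so $|\sigma-\sigma_j|\le c$ and $|\sigma-\sigma_i|\le 2c$. Thus $q=\pi q\in\Gamma_{\alpha,i}$, and \eqref{eq:visible} yields
\[
u_j(p)-u_i(p)\ge\big(d(p,q)+u_j(q)\big)-\big(d(p,q)+u_i(q)\big)\ge f(q).
\]
Exchanging $i$ and $j$ in this argument gives a point $q'\in B(m_\alpha,Ar)$ with $u_j(p)-u_i(p)\le f(q')$. Hence the values of $u_j-u_i$ on $W_\alpha$ lie in $f(B(m_\alpha,Ar))$, for every $\alpha$. If $w\in B(m_\alpha,Ar)$ and $w'\in B(m_{\alpha+1},Ar)$, then $|[w'-w]-\xi|\le4Ark/c=c/2$. By \eqref{eq:order}, $f$ is non-increasing in this direction, so $f(w)\ge f(w')$. This proves \eqref{eq:monge}.

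\emph{Step 3: tying the routes.} For $s\in Q$ define
\[
D_\alpha(s,i)=\min_{p\in W_\alpha}\big(\ell_\alpha(s,p)+u_i(p)\big),\qquad\Delta_\alpha(s,i)=D_{\alpha+1}(s,i)-D_\alpha(s,i).
\]
These functions are continuous in $s$. By Proposition~\ref{prop:probe}(iii),
\begin{equation}\label{eq:min}
d(x(s),z_i)=\min_{\alpha\text{ odd}}D_\alpha(s,i),\qquad d(y(s),z_i)+t(s)=\min_{\alpha\text{ even}}D_\alpha(s,i).
\end{equation}
By \eqref{eq:abs}, each $u_i$ varies by less than $1$ on $W_\alpha\cup W_{\alpha+1}$. So Proposition~\ref{prop:probe}(iv) gives $|\Delta_\alpha(s,\alpha)-s_\alpha|\le9$. The map $s\mapsto(s_\alpha-\Delta_\alpha(s,\alpha))_{\alpha=1}^k$ therefore sends $Q$ into itself. By Brouwer's theorem there is $s\in Q$ with
\[
\Delta_\alpha(s,\alpha)=0\qquad\text{for }\alpha=1,\dots,k.
\]

The difference $D_\alpha(s,j)-D_\alpha(s,i)$ lies between the minimum and the maximum of $u_j-u_i$ on $W_\alpha$. Hence \eqref{eq:monge} shows that $\Delta_\alpha(s,i)$ is non-increasing in $i$. Consequently, $\Delta_\alpha(s,i)\le0$ for $\alpha\le i$ and $\Delta_\alpha(s,i)\ge0$ for $\alpha\ge i$. This means that $\alpha\mapsto D_\alpha(s,i)$ attains its minimum at both $\alpha=i$ and $\alpha=i+1$. One of these is odd and the other is even, so the two minima in \eqref{eq:min} agree for every $i$. The points $x(s)$ and $y(s)$ are distinct, as they lie in different chambers.
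\end{proof}

\subsection{The probe seen from far away}

We also need to control landmarks that lie inside a probe. Let $z\in G$, let $\theta$ be a unit vector and let $R>|\pi z|+2$. Put $H_\theta=\{a\in\R^n:\la a,\theta\ra=R\}\subset G$. For $a\in H_\theta$, let $t\mapsto E_\theta(a,t)$ be the geodesic in $G$ starting at $a$ with velocity $-\theta$.

\begin{defn}
The direction $\theta$ is \emph{regular} for $z$ if $z$ has a unique nearest point $\hat a$ on $H_\theta$ and $E_\theta$ is a local diffeomorphism at $(\hat a,d(z,\hat a))$. This does not depend on $R$.
\end{defn}

\begin{lem}\label{lem:regular}
For every $\eps>0$ there are finitely many open subsets of $S^{n-1}$, each of normalized measure less than $\eps$, such that for every $z\in G$ one of them contains all directions that are not regular for $z$.
\end{lem}

\begin{proof}
Limits of nearest points are nearest points. By this and the inverse function theorem, the regular pairs $(z,\theta)$ form an open set.

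We show next that for each $z$ almost every $\theta$ is regular. Let $a$ be a nearest point to $z$ on $H_\theta$, and put $a_0=a-\theta$. For $\theta'$ close to $\theta$,
\[
\dist(z,H_{\theta'})\le d(z,a_0)+R-\la a_0,\theta'\ra,
\]
with equality at $\theta'=\theta$. The points $a_0$ are bounded, so $\theta\mapsto\dist(z,H_\theta)$ is Lipschitz. Where it is differentiable, its derivative determines the component of $a_0$ orthogonal to $\theta$, and hence $a$. So the nearest point is unique for almost every $\theta$.

The vectors $(a,-\theta)$, $a\in H_\theta$, form a hypersurface in the unit tangent bundle of $G$ transverse to the geodesic flow. Hence $(\theta,a,t)\mapsto E_\theta(a,t)$ is a submersion, and the preimage of $z$ is an $(n-1)$-manifold. The critical points of its projection to $\theta$ are exactly those at which $E_\theta$ is not a local diffeomorphism. By Sard's theorem, the corresponding directions form a null set.

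Thus the non-regular directions for $z$ have an open neighbourhood of measure less than $\eps$, and this neighbourhood also serves all points near $z$. This settles the case of $z$ in any given compact set. Finally, suppose that $z$ is far from $B$ and that the half-line from $z$ in the direction $\theta$ misses $B$. Then $\theta$ is regular for $z$, because $\pi$ is $1$-Lipschitz. So the non-regular directions lie in a cap of radius $O(1/|z|)$, and finitely many small caps serve all sufficiently distant $z$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Let $M$ be a closed connected $n$-manifold, $n\ge2$. Give it a metric that is flat on some open set. In this set choose a closed Euclidean ball $B_0$, so small that every segment with ends in $B_0$ is the straight one. We insert probes at points of $B_0$, called \emph{sites}.

\subsection{Choice of the sites}

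\begin{lem}\label{lem:sites}
For every $\eps>0$ and all large $N$ there are distinct sites $s_1,\dots,s_N$ in the interior of $B_0$ with the following properties.
\begin{enumerate}[$($a$)$]
\item No three sites are collinear.
\item For every $p\in M$, at most $\eps N$ sites lie in $\Cut(p)\cup\{p\}$.
\item For every $z\in G$ and every $\mu$, at most $\eps N$ of the directions $[s_\nu-s_\mu]$, $\nu\ne\mu$, are not regular for $z$.
\item If $p\in M$ is not a site, then at most two sites outside $\Cut(p)$ have another site on their segment to $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose the sites independently and uniformly in $B_0$. Then (a) holds almost surely.

The sets $\Cut(p)\cup\{p\}$ are null, and the corresponding relation is closed. By compactness there are finitely many open sets, each containing a given site with probability less than $\eps/2$, such that every $\Cut(p)\cup\{p\}$ lies in one of them. By the law of large numbers, (b) holds with probability tending to $1$.

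For (c), apply Lemma~\ref{lem:regular} with $2^{-n-1}\eps$. Given $s_\mu$, the direction $[s_\nu-s_\mu]$ lies in a given one of the open sets with probability at most $\eps/2$. By Hoeffding's inequality, (c) fails with probability $O(Ne^{-\eps^2N/2})$.

Suppose that (a) holds and (d) fails for some $p$. Consider the segments from $p$ to three such sites. None contains another, since then three sites would lie on one segment and be collinear. As their ends are not in $\Cut(p)$, the segments meet only at $p$. So there are six distinct sites of the form $\exp_p(t_le_l)$, $\exp_p(t'_le_l)$, $l=1,2,3$, with unit vectors $e_l$. Such sextuples lie in a smooth image of a manifold of dimension $n+3(n+1)<6n$. This event has probability zero.
\end{proof}

Fix such sites for $\eps=1/(2k^2)$ and some $N>6k^2$. For small $\rho>0$, let $M_\rho$ be obtained from $M$ by replacing each ball $B(s_\nu,\rho)$ with a copy of $\pi^{-1}(B)$ scaled by $\rho$. If $n\ge3$, then $M_\rho$ is diffeomorphic to $M$. If $n=2$, it is a closed surface. Let $M_\rho^\nu$ be defined in the same way, except that the ball around $s_\nu$ is left unchanged.

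The maps $\pi$ combine into $1$-Lipschitz projections of $M_\rho$ and $M_\rho^\nu$ to $M$, both denoted by $\Pi$. Since $N$ is fixed and each inserted piece has diameter $O(\rho)$, these projections change distances by $O(\rho)$. Note that $M_\rho^\nu$ scaled by $1/\rho$ is a host, and inserting $G$ into it gives $M_\rho$ scaled by $1/\rho$.

\subsection{Good sites}

Let $\rho\to0$ along a sequence, and let $z_\rho\ne z'_\rho$ be points of $M_\rho$. We call the site $s_\nu$ \emph{good} for this pair if $\Pi z_\rho$ and $\Pi z'_\rho$ stay away from $s_\nu$ and there are unit vectors $\sigma,\sigma',e$ with the following property. For every choice of $w_\rho\in B(s_\nu,\rho)$ and of segments in $M^\nu_\rho$ from $w_\rho$ to $z_\rho$ and $z'_\rho$, their initial directions $\sigma_\rho,\sigma'_\rho$ are eventually distinct and
\[
\sigma_\rho\to\sigma,\qquad\sigma'_\rho\to\sigma',\qquad[\sigma_\rho-\sigma'_\rho]\to e.
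\]
Since the choices are arbitrary, the convergence is uniform with respect to them.

\begin{lem}\label{lem:good}
After passing to a subsequence, all but at most $2\eps N+6$ sites are good.
\end{lem}

\begin{proof}
We can assume $\Pi z_\rho\to p$ and $\Pi z'_\rho\to p'$. All further subsequences will be chosen independently of $\nu$ and $w_\rho$. By Lemma~\ref{lem:sites}(a), every segment of $M$ contains at most two sites.

\emph{Case 1: $p\ne p'$.} Discard the at most $2\eps N$ sites in $\Cut(p)\cup\Cut(p')\cup\{p,p'\}$. For any other site $s_\nu$, the projections of the segments from $w_\rho$ to $z_\rho$ converge to the unique segment from $s_\nu$ to $p$. They are straight in a fixed neighbourhood of $s_\nu$, so $\sigma_\rho\to S(s_\nu,p)$. Likewise $\sigma'_\rho\to S(s_\nu,p')$. If these limits differ, the site is good. If they agree, then $s_\nu$ lies on a minimizing extension of a segment between $p$ and $p'$, which is then unique. This happens for at most four sites.

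\emph{Case 2: $p=p'$ is not a site.} We can assume that $[z_\rho-z'_\rho]\to v$ in a chart around $p$. Discard the at most $\eps N+2$ sites described in Lemma~\ref{lem:sites}(b) and (d). Discard also the at most four sites reached from $p$ by a segment tangent to $\pm v$. For any other site, the segments in $M$ from $w_\rho$ to $z_\rho$ and $z'_\rho$ miss all inserted pieces of $M^\nu_\rho$ when $\rho$ is small. As $\Pi$ is $1$-Lipschitz, they are the only segments in $M_\rho^\nu$ with these ends. Hence $\sigma_\rho=S(w_\rho,z_\rho)$, $\sigma'_\rho=S(w_\rho,z'_\rho)$, and
\[
\frac{\sigma_\rho-\sigma'_\rho}{|z_\rho-z'_\rho|}\to D_zS(s_\nu,p)v\ne0.
\]
So the site is good.

\emph{Case 3: $p=p'=s_\mu$ is a site.} Let $\nu\ne\mu$ and $\theta=[s_\nu-s_\mu]$. Different indices $\nu$ give different directions $\theta$. The segments under consideration stay close to the interval from $s_\nu$ to $s_\mu$, which contains no other site. The same is true of segments with these ends in the scaled copy of $G$ centred at $s_\mu$. After moving $s_\mu$ to the origin and scaling by $1/\rho$, we can therefore regard them as segments in $G$. Keeping the notation, we have
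\[
|w_\rho|\to\infty,\qquad[w_\rho]\to\theta,\qquad|\pi z_\rho|+|\pi z'_\rho|=o(|w_\rho|).
\]

We use the following observation. Suppose that $\sigma_\rho=[a_\rho-w_\rho]$ and $\sigma'_\rho=[a'_\rho-w_\rho]$ for points $a_\rho\ne a'_\rho$ of norm $o(|w_\rho|)$, and that
\begin{equation}\label{eq:virtual}
[a_\rho-a'_\rho]\to e_0\ne\pm\theta,
\end{equation}
where $e_0$ does not depend on the choices made. Then the site is good. Indeed, let $P$ be the orthogonal projection onto $\theta^\perp$. Between $a_\rho$ and $a'_\rho$, the derivative of $a\mapsto[a-w_\rho]$ is $|w_\rho|^{-1}(P+o(1))$. So the definition holds with $\sigma=\sigma'=-\theta$ and $e=[Pe_0]$.

We can assume that each of the sequences $z_\rho,z'_\rho$ either converges in $G$ or tends to infinity with a limit direction.

\emph{Case 3a: one of them, say $z_\rho$, tends to infinity.} Let $[z_\rho]\to\zeta$, and let $[z'_\rho]\to\zeta'$ if $z'_\rho$ also tends to infinity. We can assume $[z_\rho-\pi z'_\rho]\to e_0$. Discard the at most four sites with $\theta\in\{-\zeta,-\zeta',e_0,-e_0\}$. For the others, the straight path from $w_\rho$ to $z_\rho$ eventually misses $B$, so it is the only segment. Put $a_\rho=z_\rho$. If $z'_\rho$ tends to infinity, put similarly $a'_\rho=z'_\rho$. Otherwise let $a'_\rho$ be the point where the segment to $z'_\rho$ first meets a fixed large sphere. In both situations \eqref{eq:virtual} holds.

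\emph{Case 3b: $z_\rho\to\hat z$ and $z'_\rho\to\hat z'$ in $G$.} Discard the at most $2\eps N$ sites for which $\theta$ is not regular for $\hat z$ or $\hat z'$. Take $R>\max(|\pi\hat z|,|\pi\hat z'|)+2$, and let $\hat a,\hat a'$ be the nearest points to $\hat z,\hat z'$ on $H_\theta$.

The two segments cross $H_\theta$ at points $a_\rho,a'_\rho$, which stay bounded, and they are straight up to these points. We have
\[
|w_\rho-a_\rho|+d(a_\rho,z_\rho)\le|w_\rho-\hat a|+d(\hat a,z_\rho),\qquad |w_\rho-a_\rho|-|w_\rho-\hat a|\to0.
\]
Hence every limit point of $a_\rho$ is a nearest point to $\hat z$, that is, $a_\rho\to\hat a$. Likewise $a'_\rho\to\hat a'$.

Suppose $\hat z\ne\hat z'$. If $\hat a\ne\hat a'$, then \eqref{eq:virtual} holds with $e_0=[\hat a-\hat a']\perp\theta$. If $\hat a=\hat a'$, then one of the points $\hat z,\hat z'$ lies on the shortest path from the other to $H_\theta$. This path extends the segment between them, which is thus unique. So there are at most two such directions $\theta$, and we discard them.

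Suppose $\hat z=\hat z'$. We can assume $[z_\rho-z'_\rho]\to v$ in a chart. Discard the at most two directions $\theta$ for which the shortest path from $\hat z$ to $H_\theta$ is tangent to $\pm v$. For $a\in H_\theta$, let $t\mapsto E_\rho(a,t)$ be the geodesic starting at $a$ with velocity $[a-w_\rho]$. Then $E_\rho\to E_\theta$ in $C^1$ on compact sets. Moreover, $z_\rho=E_\rho(a_\rho,t_\rho)$ and $z'_\rho=E_\rho(a'_\rho,t'_\rho)$, where $t_\rho,t'_\rho\to\hat t=d(\hat z,\hat a)$. Since $\theta$ is regular,
\[
\frac{(a_\rho-a'_\rho,\ t_\rho-t'_\rho)}{|z_\rho-z'_\rho|}\to DE_\theta(\hat a,\hat t\,)^{-1}v.
\]
The first component of the limit is non-zero, because $v$ is not tangent to the geodesic $E_\theta(\hat a,\cdot)$. It is orthogonal to $\theta$, so \eqref{eq:virtual} holds.

In each case at most $2\eps N+6$ sites were discarded, counting $s_\mu$ in Case 3.
\end{proof}

\subsection{Conclusion}

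\begin{proof}[Proof of Theorem~\rm\ref{thm:sharp}]
We claim that for all small $\rho$, every $k$-tuple of distinct points of $M_\rho$ is ambiguous. Otherwise there are a sequence $\rho\to0$ and tuples $(z_{\rho,1},\dots,z_{\rho,k})$ of distinct points of $M_\rho$ that are not ambiguous. Apply Lemma~\ref{lem:good} successively to all pairs of entries. Since
\[
\binom k2(2\eps N+6)\le\frac N2+3k^2<N,
\]
along a subsequence some site $s_\nu$ is good for all pairs. The corresponding limits $\sigma_i$, $e_{ij}$ form a pattern. For small $\rho$, condition \eqref{eq:pattern} holds in the host obtained by scaling $M_\rho^\nu$ by $1/\rho$. By Proposition~\ref{prop:double} the tuple is ambiguous in $M_\rho$, a contradiction.

Adding landmarks to a resolving or positioning tuple preserves that property. So for $k=2n$ the claim gives $\beta(M_\rho)\ge2n+1$, and for $k=2n+1$ it gives $\tilde\beta(M_\rho)\ge2n+2$. The reverse inequalities follow from Theorem~\ref{thm:upper}.
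\end{proof}

\section{Examples and discussion on assumptions}\label{sec:disc}

\subsection{The assumption $n\ge2$ is necessary}

The line and the circle are resolved by two points, so Theorem~\ref{thm:sharp} has no analogue for $n=1$. Theorem~\ref{thm:upper}(c) also fails on the line, where two points on the same side of all landmarks cannot be distinguished up to an offset.

\subsection{The number $n+1$ in Theorem~\ref{thm:ae} cannot be lowered}

Let $M$ be closed and let $\bz\in M^n$ be arbitrary. The map $F_\bz$ is smooth on a dense open set. If its rank there is always less than $n$, then on some open subset its fibres have positive dimension. Otherwise $F_\bz$ is a local diffeomorphism on some open set. If a point $x$ of this set were the only preimage of $F_\bz(x)$, the map $F_\bz\colon M\to\R^n\cup\{\infty\}$ would have degree $1$ modulo $2$. This is impossible, as the map is not surjective. In both cases there is a non-empty open set of points that are not determined by their distances to the landmarks.

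\subsection{Surfaces and curvature}

For $n=2$ the tubes of the probe cross, which increases the genus. Our construction therefore does not determine the largest metric dimension of a Riemannian $2$-sphere. It also gives no uniform control of the curvature, and we do not know whether the value $2n+1$ is attained by hyperbolic manifolds or by manifolds of non-negative curvature.

\end{document}
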